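\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^2}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\CT}{\operatorname{Coeff}_{q^0}}

\begin{document}

\title[Donaldson invariants of $\CP$ and Gaussian lattice sums]
{$\SO$-Donaldson invariants of $\CP$ and Gaussian lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malmendier and Ono proved that the regularized $u$-plane integral of Moore and
Witten generates the $\SO$-Donaldson invariants of $\CP$. We give a short proof
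which uses no mock modular forms. The integrand has an explicit primitive, a
Gaussian lattice sum whose modular invariance amounts to reindexing its terms.
One application of Poisson summation, followed by Stokes' theorem, then yields
G\"ottsche's formula for the invariants term by term.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In the 1995 preprint in which he computed the Donaldson invariants of the
projective plane, G\"ottsche \cite{G} reported that a second route to the same
numbers was being explored.

\begin{quote}
``\emph{In fact Witten informed me that he is currently trying to determine
wall-crossing formulas and the Donaldson invariants of the projective plane by
integrating over the $u$-plane\,\dots}''
\end{quote}

The integral appeared two years later in the work of Moore and Witten \cite{MW}.
The $u$-plane is a modular curve with three cusps, $\tau=0,2,\infty$. One
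regularizes the integral by cutting off the cusps, and integration by parts splits
it into three boundary contributions. Those from $0$ and $2$ vanish for $\CP$, and
physical arguments predict the value of the third.

\begin{conjecture}[Moore and Witten \cite{MW}]
The Donaldson invariants of $\CP$ are generated by the part of the regularized
$u$-plane integral which comes from $\tau=\infty$.
\end{conjecture}

For the gauge group $\SO$ this is the main theorem of Malmendier and Ono
\cite[Theorem~1.1]{MO}. With Griffin \cite{GMO}, they went on to treat
$\mathrm{SU}(2)$. Our purpose is to give a simpler proof of the $\SO$ theorem. The
terms in its statement are defined in Sections~\ref{Donaldson} and~\ref{uplane}.

\begin{theorem}[Malmendier and Ono]\label{Main}
The Moore--Witten conjecture holds for the gauge group $\SO$. More precisely, every
coefficient of the regularized $u$-plane integral on $\CP$ converges, the cusps $0$
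and $2$ contribute zero, and the cusp $\infty$ contributes the generating function
$\mathbf{Z}(p,S)$ of the $\SO$-Donaldson invariants.
\end{theorem}

As in \cite{MO}, the input from gauge theory is G\"ottsche's formula for
$\mathbf{Z}(p,S)$, and the problem is to show that the integral agrees with it.
Malmendier and Ono integrate by parts using a harmonic Maass form of weight $1/2$
and its images under a sequence of differential operators. The resulting $q$-series
are not G\"ottsche's. To compare the two families, they express both through the
$\mu$-function of Zwegers \cite{Z}, cancel the Mordell integrals which obstruct
modularity, and reduce the differences to derivatives of polynomials in a
Hauptmodul.

Korpas and Manschot \cite{KM} found a more direct route, which they developed
further with Moore and Nidaiev \cite{KMMN2} (see \cite[\S III.3]{GKMT} for a recent
account). They add a BRST-exact surface term to the integrand. The modified
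integrand has a primitive built from a completed indefinite theta function or
Appell--Lerch sum, and its boundary term is G\"ottsche's series. This route depends
on Zwegers's transformation laws. For $S\neq0$ it also requires that the added term
leave the integral unchanged; the decoupling of such terms is studied in
\cite{KMMN1}.

We follow \cite{KM} in seeking a primitive whose boundary term is already
G\"ottsche's series, but we keep the original integrand, and we need none of this
theory. In the notation of Section~\ref{Donaldson}, our primitive is $W\,du$, where
\begin{equation}\label{Wintro}
 W=-\frac{2}{\pi}\,e^{2pu+S^2\widehat T}
 \sum_{r\in\Z+\frac12}\ \sum_{n\in\Z}
 \frac{(-1)^{r-\frac12}\,e^{\pi i rn}\,e^{-\pi|r\tau+n|^2/(2y)}}
      {S+\pi\,\vartheta_2\vartheta_3\cdot(r\tau+n)} .
\end{equation}
The group $\Gamma^0(4)$ permutes the terms of this sum. Differentiation in
$\bar\tau$ cancels the denominators and leaves the Moore--Witten integrand. The
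triangle inequality disposes of the cusps $0$ and $2$. At $\infty$ the sum is
G\"ottsche's series smoothed by a Gaussian, whose width tends to zero as the cutoff
is removed. Apart from classical identities for theta functions and $E_2$, the
argument uses only Stokes' theorem and one Poisson summation.

\begin{remark}
Gaussian-damped lattice sums for completed Appell--Lerch sums are due to Eguchi and
Sugawara \cite{ES}, and their formulas suggested (\ref{Wintro}). Their exponent
contains a cross term between the lattice point and the elliptic variable. Ours has
none, and this is why its derivative is the unmodified integrand. The resummation
in Lemma~\ref{Poisson} is the usual first step of lattice reduction
\cite{HM,B,MW}. The truncated Gaussian integrals in Lemma~\ref{Expansion} are a
form of Zwegers's error functions \cite{Z}, which Moore and Nidaiev \cite{MN} also
used to write the difference of the $u$-plane integrands for two metrics as a total
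derivative. We assume none of these results.
\end{remark}

Section~\ref{Donaldson} fixes notation and states G\"ottsche's formula.
Section~\ref{uplane} defines the integral and reduces Theorem~\ref{Main} to the
study of a single primitive. In Section~\ref{Sums} we establish the properties of
(\ref{Wintro}), and in Section~\ref{TheProof} we finish the proof and work out the
first invariants.

\section{The Donaldson invariants of $\CP$}\label{Donaldson}

\subsection{Notation}
Let $\tau=x+iy\in\HH$ and $q^a=e^{2\pi i a\tau}$. Throughout, the indices $k,m,n$
run over $\Z$, and the indices $r,\nu$ run over $\Z+\frac12$. We use the theta
functions
\[
 \vartheta_2=\sum_\nu q^{\nu^2/2},\qquad
 \vartheta_3=\sum_k q^{k^2/2},\qquad
 \vartheta_4=\sum_k(-1)^kq^{k^2/2},
\]
which have no zeros in $\HH$, and Jacobi's identity
\begin{equation}\label{Jacobi}
 \eta^3=\tfrac12\,\vartheta_2\vartheta_3\vartheta_4
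       =\sum_\nu(-1)^{\nu-\frac12}\,\nu\,q^{\nu^2/2}.
\end{equation}
Let $E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n$, so that $\widehat E_2=E_2-3/(\pi y)$ has
weight $2$ for $\mathrm{SL}_2(\Z)$. We put
\begin{gather*}
 h=\vartheta_2\vartheta_3,\qquad
 u=\frac{\vartheta_2^4+\vartheta_3^4}{2h^2},\\
 T=\frac u3-\frac{E_2}{6h^2},\qquad
 \widehat T=\frac u3-\frac{\widehat E_2}{6h^2}=T+\frac{1}{2\pi yh^2},
\end{gather*}
and we abbreviate
\[
 X_{k,\nu}=(-1)^{k+\nu-\frac12}\,q^{(k^2-\nu^2)/2}.
\]
The variables $p$ and $S$ are formal. All identities, integrals and limits
involving them are meant coefficient by coefficient.

\subsection{The generating function}
Let $\Phi_{a,b}$ be the Donaldson invariant \cite{DK} of $\CP$, for $\SO$-bundles
with $w_2\ne0$, evaluated on $a$ copies of the class of a point and $b$ copies of
the class of a line. We use the conventions of \cite{G,MO}, in which
$\Phi_{0,0}=-1$, and we set
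\[
 \mathbf{Z}(p,S)=\sum_{a,b\ge0}\Phi_{a,b}\,\frac{p^a}{a!}\,\frac{S^b}{b!}.
\]

\begin{theorem}[G\"ottsche {\cite[Theorem~3.5\,(1)]{G}}]\label{GoettscheThm}
We have
\begin{equation}\label{Goettsche}
 \mathbf{Z}(p,S)=8\sum_{k>\nu>0}\CT\left[\frac{\vartheta_4^8}{h^3}\,
 e^{2pu+S^2T}\,X_{k,\nu}\,\cos\left(\frac{2\nu S}{h}\right)\right].
\end{equation}
\end{theorem}

\begin{remark}
G\"ottsche's variables $(\tau,z,x,a,n)$ are our
$(\frac{\tau-1}{2},S,p,2k,2\nu)$. He has $e^{2i\nu S/h}$ in place of the cosine,
but the odd powers of $S$ have no constant term in $q$. Expanding
(\ref{Goettsche}) in $p$ and $S$ gives the version stated in \cite[\S2.1]{MO}. The
original derivation assumed the Kotschick--Morgan conjecture, and G\"ottsche,
Nakajima and Yoshioka \cite{GNY} removed this assumption.
\end{remark}

\section{The $u$-plane integral}\label{uplane}

\subsection{The modular curve}
We recall some classical facts (compare \cite[\S2.1]{KMMN2}). The action of
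$\Gamma^0(4)$ on $\HH$ is free, and it is generated by $\tau\mapsto\tau+4$ and
$\tau\mapsto\tau/(\tau+1)$. We have
\begin{equation}\label{htrans}
 h(\tau+4)=-h(\tau),\qquad
 h\left(\frac{\tau}{\tau+1}\right)=(\tau+1)\,h(\tau).
\end{equation}
The functions $u$, $\widehat T$ and $y|h|^2$ are invariant, and $u$ identifies
$\Gamma^0(4)\backslash\HH$ with $\C\setminus\{\pm1\}$. The identities
$\frac{d}{d\tau}\log(\vartheta_2/\vartheta_3)=\frac{\pi i}{4}\vartheta_4^4$ and
$\vartheta_3^4-\vartheta_2^4=\vartheta_4^4$ give
\begin{equation}\label{du}
 \frac{du}{d\tau}=-\frac{\pi i}{4}\,\frac{\vartheta_4^8}{h^2}.
\end{equation}

The cusp $\infty$ has width $4$ and lies at $u=\infty$. The cusps $s=0$ and $s=2$
have width $1$ and lie at $u=1$ and $u=-1$. Near them we write
$\tau=s-1/\tau_s$, with $\tau_s=x_s+iy_s$. Then
\begin{equation}\label{cusps}
 |h(\tau)|=|\tau_s\,\vartheta_3(\tau_s)\,\vartheta_4(\tau_s)|,\qquad
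 u(\tau)=\pm\left(1+32\,e^{2\pi i\tau_s}+\cdots\right).
\end{equation}
In particular, $u$ and $\widehat T$ are bounded for $y_s\ge1$.

\subsection{The regularization procedure}
In the normalization of \cite[\S4.3]{MO}, the Moore--Witten integrand for $\SO$ on
$\CP$ is
\[
 \Omega=-\frac{8}{\sqrt{2\pi}}\,\frac{du\wedge d\bar u}{\sqrt y}\,
 \frac{d\bar\tau}{d\bar u}\,\frac{\Delta^{1/8}}{\omega^{1/2}}\,
 e^{2pu+S^2\widehat T}\;\overline{\eta^3}.
\]
Here $\omega=\sqrt2\,\pi h$ and $\Delta=\pi^{12}\eta^{24}/\omega^{12}$ are a
half-period and the discriminant of the Seiberg--Witten curve, and
$\Delta^{1/8}/\omega^{1/2}$ stands for $\pi^{3/2}\eta^3/\omega^2$. By
(\ref{Jacobi}),
\begin{equation}\label{Omega}
 \Omega=\frac{\sqrt2}{\pi}\,\frac{\vartheta_4\,\overline{\eta^3}}{h\sqrt y}\,
 e^{2pu+S^2\widehat T}\;d\bar\tau\wedge du .
\end{equation}
This form is $\Gamma^0(4)$-invariant, a fact which also follows from the proof of
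Theorem~\ref{Primitive}.

For large $Y$, let $\UP_Y$ be the $u$-plane with the three neighborhoods $y>Y$,
$y_0>Y$ and $y_2>Y$ of the cusps removed. The \emph{regularized $u$-plane integral}
is $\lim_{Y\to\infty}\int_{\UP_Y}\Omega$. We write $C_s(Y)$ for the boundary circle
of $\UP_Y$ around the cusp $s$, with the boundary orientation.

\begin{definition}
An \emph{admissible primitive} is a power series $W$ in $p$ and $S$ with
$d(W\,du)=\Omega$, whose coefficients are smooth functions on
$\C\setminus\{\pm1\}$ and are $o(|u\mp1|^{-1})$ as $u\to\pm1$. The
\emph{contribution of the cusp $s$} is the limit as $Y\to\infty$ of
\[
 B_s(Y)=\int_{C_s(Y)}W\,du .
\]
\end{definition}

\subsection{Criterion for Theorem~\ref{Main}}
We are free to choose the primitive.

\begin{lemma}\label{Criterion}
The $B_s(Y)$ do not depend on the admissible primitive. Theorem~\ref{Main} holds if
there is one admissible primitive for which $B_\infty(Y)\to\mathbf{Z}(p,S)$.
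\end{lemma}

\begin{proof}
The coefficients of the difference of two admissible primitives are holomorphic in
$u$, with removable singularities at $\pm1$. The first claim therefore follows from
Cauchy's theorem. By (\ref{cusps}), the lengths of $C_0(Y)$ and $C_2(Y)$ in the
$u$-plane, and their distances from $1$ and $-1$ respectively, are comparable to
$e^{-2\pi Y}$. Hence $B_0(Y)$ and $B_2(Y)$ tend to $0$. Finally, Stokes' theorem
gives $\int_{\UP_Y}\Omega=B_0(Y)+B_2(Y)+B_\infty(Y)$.
\end{proof}

\begin{remark}
The primitive used in \cite[\S\S4.4--4.6]{MO} has bounded coefficients near
$u=\pm1$. Thus the cusp contributions defined here are the ones considered there.
\end{remark}

\section{Some lattice sum identities}\label{Sums}

\subsection{Poisson summation}
We put
\[
 \lambda=\lambda_{r,n}=r\tau+n,\qquad
 \chi(r,n)=(-1)^{r-\frac12}e^{\pi irn},\qquad
 w_{r,n}=\chi(r,n)\,e^{-\pi|\lambda|^2/(2y)}.
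\]
Since $2r$ is odd and $n+n^2$ is even, we have
\begin{equation}\label{chi}
 \chi(-r,-n)=\chi(r,n+4r)=-\chi(r,n),\qquad \chi(r+n,n)=\chi(r,n).
\end{equation}
Let $g_y(t)=\sqrt{2y}\,e^{-2\pi yt^2}$. This Gaussian has total mass $1$, and it
concentrates at $t=0$ as $y\to\infty$.

\begin{lemma}\label{Poisson}
For every $r$ and every real $t$, we have
\begin{equation}\label{row}
 \sum_n w_{r,n}\,e^{2\pi it\lambda}=-\sum_{k-\nu=r}X_{k,\nu}\,g_y(t-\nu).
\end{equation}
Moreover,
\begin{equation}\label{moments}
 \sum_{r,n}w_{r,n}=0,\qquad
 \sum_{r,n}\lambda\,w_{r,n}=i\,(2y)^{3/2}\,\vartheta_4\,\overline{\eta^3}.
\end{equation}
\end{lemma}

\begin{proof}
With $\alpha=rx$ and $\beta=t+r/2$, the left side of (\ref{row}) is
$(-1)^{r-\frac12}e^{-\pi r^2y/2+2\pi irt\tau}$ times the left side of Poisson's
formula
\[
 \sum_n e^{-\pi(n+\alpha)^2/(2y)+2\pi in\beta}
 =\sqrt{2y}\,\sum_k e^{2\pi i\alpha(k-\beta)-2\pi y(k-\beta)^2}.
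\]
Put $\nu=k-r$. Then $(-1)^{r-\frac12}=-(-1)^{k+\nu-\frac12}$, and the total
exponent of the $k$th term is
\begin{multline*}
 -\frac{\pi r^2y}{2}+2\pi irt\tau+2\pi irx\left(k-t-\frac r2\right)
 -2\pi y\left(k-t-\frac r2\right)^2\\
 =\pi i\tau\,(k^2-\nu^2)-2\pi y\,(t-\nu)^2 .
\end{multline*}
This proves (\ref{row}). The first sum in (\ref{moments}) vanishes because
$w_{-r,-n}=-w_{r,n}$. For the second, we differentiate (\ref{row}) at $t=0$ and sum
over $r$. Since $q^{-\nu^2/2}e^{-2\pi y\nu^2}=\overline{q^{\nu^2/2}}$, this gives
\[
 2\pi i\sum_{r,n}\lambda\,w_{r,n}
 =-4\pi y\sqrt{2y}\;\sum_k(-1)^kq^{k^2/2}\;
   \sum_\nu(-1)^{\nu-\frac12}\,\nu\,\overline{q^{\nu^2/2}},
\]
and we conclude by (\ref{Jacobi}).
\end{proof}

\subsection{The primitive}
With $z=S/(\pi h)$, the series (\ref{Wintro}) is
\begin{equation}\label{W}
\begin{split}
 W&=-\frac2\pi\,e^{2pu+S^2\widehat T}\sum_{r,n}\frac{w_{r,n}}{S+\pi h\lambda}\\
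  &=-\frac{2}{\pi^2h}\,e^{2pu+S^2T}
    \sum_{r,n}\chi(r,n)\,\frac{e^{\pi(z^2-|\lambda|^2)/(2y)}}{\lambda+z}.
\end{split}
\end{equation}
The fractions are expanded in powers of $S$, which is possible since
$h\lambda\ne0$. Because of the Gaussian factor, each coefficient converges locally
uniformly on $\HH$, together with all its derivatives.

\begin{theorem}\label{Primitive}
The series $W$ is an admissible primitive.
\end{theorem}

\begin{proof}
\emph{Invariance.} By (\ref{htrans}), the substitutions $\tau\mapsto\tau+4$ and
$\tau\mapsto\tau/(\tau+1)$ carry $h\lambda_{r,n}$ to $h\lambda_{-r,-n-4r}$ and
$h\lambda_{r+n,n}$ respectively. Both changes of index preserve $\chi$, by
(\ref{chi}). As $|\lambda|^2/y=|h\lambda|^2/(y|h|^2)$, the terms in the first line
of (\ref{W}) are permuted. So $W$ is a function on the $u$-plane.

\smallskip
\emph{The derivative.} Since $\bar\lambda=\lambda-2iry$ and
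$\partial_{\bar\tau}y=i/2$, we have
\[
 \partial_{\bar\tau}\,\frac{\pi(z^2-|\lambda|^2)}{2y}
 =\partial_{\bar\tau}\left(\frac{\pi(z^2-\lambda^2)}{2y}+\pi ir\lambda\right)
 =\frac{\pi i}{4y^2}\,(\lambda+z)(\lambda-z).
\]
Everything else in the second line of (\ref{W}) is holomorphic in $\tau$. The
denominators cancel, and (\ref{moments}) gives
\[
 \partial_{\bar\tau}W
 =-\frac{i}{2\pi hy^2}\,e^{2pu+S^2\widehat T}\sum_{r,n}(\lambda-z)\,w_{r,n}
 =\frac{\sqrt2}{\pi}\,\frac{\vartheta_4\,\overline{\eta^3}}{h\sqrt y}\,
  e^{2pu+S^2\widehat T}.
\]
By (\ref{Omega}), this says that $d(W\,du)=\Omega$.

\smallskip
\emph{Growth.} Let $s\in\{0,2\}$ and $y_s\ge1$. Then $\tau_s\lambda=m\tau_s-r$,
where $m=rs+n\in\Z$. Hence $|\tau_s\lambda|\ge\frac12$, and by (\ref{cusps}) the
numbers $|h\lambda|$ are bounded below by a positive constant. Since
$|\lambda|^2/y=|\tau_s\lambda|^2/y_s$, we also have
\[
 \sum_{r,n}|w_{r,n}|
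 =\sum_m e^{-\pi m^2y_s/2}\sum_r e^{-\pi(mx_s-r)^2/(2y_s)}=O(\sqrt{y_s}).
\]
As $u$ and $\widehat T$ are bounded, every coefficient of $W$ is $O(\sqrt{y_s})$.
This suffices, because $|u\mp1|^{-1}$ grows like $e^{2\pi y_s}$.
\end{proof}

\subsection{The expansion at infinity}
Differentiating (\ref{row}) in $t$ produced the integrand. Integrating it in $t$
produces G\"ottsche's series. For an integer $j\ge0$, let
\[
 I_j(\nu,y)=\int_0^\infty t^j\,g_y(t-\nu)\,dt .
\]
Uniformly in $\nu$ and $y\ge1$, we have
\begin{equation}\label{Ibound}
 I_j(\nu,y)=
 \begin{cases}
  O(\nu^j)&\text{if }\nu>0,\\
  O(e^{-2\pi y\nu^2})&\text{if }\nu<0.
 \end{cases}
\end{equation}
Indeed, each absolute moment of $g_y$ is bounded for $y\ge1$, and we use
$t\le\nu+|t-\nu|$ in the first case and $(t-\nu)^2\ge t^2+\nu^2$ in the second.

\begin{lemma}\label{Expansion}
For $y\ge1$, we have
\[
 W\,\frac{du}{d\tau}=-2\,\frac{\vartheta_4^8}{h^3}\,e^{2pu+S^2\widehat T}
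 \sum_{k>\nu}X_{k,\nu}\int_0^\infty g_y(t-\nu)\cos\left(\frac{2tS}{h}\right)dt .
\]
Each coefficient converges absolutely, and uniformly in $x$.
\end{lemma}

\begin{proof}
We have $|X_{k,\nu}|=e^{-\pi y(k^2-\nu^2)}$, and $k^2-\nu^2\ge(k+\nu)/2$ when
$k>\nu>0$. So $\sum_{k>\nu}|X_{k,\nu}|\,I_j(\nu,y)$ is finite by (\ref{Ibound}),
which is the claim about convergence. For $r>0$ we have
$\operatorname{Im}\lambda>0$, and therefore, as power series in $z$,
\[
 \frac1{\lambda+z}+\frac1{\lambda-z}
 =-4\pi i\int_0^\infty e^{2\pi it\lambda}\cos(2\pi tz)\,dt .
\]
Pairing $(r,n)$ with $(-r,-n)$ and applying (\ref{row}), we obtain
\begin{align*}
 \sum_{r,n}\frac{w_{r,n}}{\lambda+z}
 &=-4\pi i\sum_{r>0}\int_0^\infty\sum_n w_{r,n}\,e^{2\pi it\lambda}
   \cos(2\pi tz)\,dt\\
 &=4\pi i\sum_{k>\nu}X_{k,\nu}\int_0^\infty g_y(t-\nu)\cos(2\pi tz)\,dt .
\end{align*}
Absolute convergence justifies the interchanges of sums and integrals. Now multiply
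by $-\frac{2}{\pi^2h}\,e^{2pu+S^2\widehat T}$ and by (\ref{du}).
\end{proof}

\section{Proof of Theorem~\ref{Main} and a numerical example}\label{TheProof}

\subsection{Proof of Theorem~\ref{Main}}
By Lemma~\ref{Criterion} and Theorem~\ref{Primitive}, it remains to find the limit
of $B_\infty(Y)$ for the primitive (\ref{W}). The circle $C_\infty(Y)$ is the image
of the segment from $4+iY$ to $iY$. So Lemma~\ref{Expansion} gives, with
$\tau=x+iY$,
\begin{multline}\label{Binfty}
 B_\infty(Y)=2\int_0^4\frac{\vartheta_4^8}{h^3}\,e^{2pu+S^2T}\,
 e^{S^2/(2\pi Yh^2)}\\
 \times\sum_{k>\nu}X_{k,\nu}\int_0^\infty g_Y(t-\nu)
 \cos\left(\frac{2tS}{h}\right)dt\;dx .
\end{multline}
Each coefficient of this series is a finite linear combination, with constant
coefficients, of expressions
\[
 Y^{-l}\sum_{k>\nu}c_{k,\nu}\,I_j(\nu,Y),\qquad
 c_{k,\nu}=\frac14\int_0^4 f\,X_{k,\nu}\,dx ,
\]
where $f=\vartheta_4^8\,u^aT^b\,h^{-3-j-2l}$ for integers $a,b,j,l\ge0$ with $j$
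even. The function $q^{-1/8}f$ is a Laurent series in $q^{1/4}$ with finitely many
polar terms, convergent on $\HH$, and $q^{1/8}X_{k,\nu}$ is an integer power of
$q^{1/2}$ up to sign. Hence
\[
 c_{k,\nu}=\CT\left[f\,X_{k,\nu}\right],
\]
independently of $Y$.

If $\nu>0$, then $k^2-\nu^2\ge(k+\nu)/2$, so only finitely many of these
$c_{k,\nu}$ are nonzero. For each of them, $I_j(\nu,Y)\to\nu^j$. If $\nu<0$, we
compute $c_{k,\nu}$ on the line $y=1$ and find that
$c_{k,\nu}=O(e^{-\pi(k^2-\nu^2)})$. By (\ref{Ibound}), the sum of these terms is
\[
 O\Big(\sum_{k,\nu}e^{-\pi k^2-\pi(2Y-1)\nu^2}\Big),
\]
which tends to $0$ because $|\nu|\ge\frac12$. Therefore
\[
 \lim_{Y\to\infty}\;Y^{-l}\sum_{k>\nu}c_{k,\nu}\,I_j(\nu,Y)=
 \begin{cases}
  \sum_{k>\nu>0}c_{k,\nu}\,\nu^j&\text{if }l=0,\\[2pt]
  0&\text{if }l>0.
 \end{cases}
\]
Thus, in the limit of (\ref{Binfty}), the factor $e^{S^2/(2\pi Yh^2)}$ and the
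terms with $\nu<0$ drop out, $t$ is replaced by $\nu$, and $\int_0^4dx$ becomes
$4\CT$. We obtain
\[
 \lim_{Y\to\infty}B_\infty(Y)
 =8\sum_{k>\nu>0}\CT\left[\frac{\vartheta_4^8}{h^3}\,e^{2pu+S^2T}\,
 X_{k,\nu}\,\cos\left(\frac{2\nu S}{h}\right)\right].
\]
This is $\mathbf{Z}(p,S)$, by Theorem~\ref{GoettscheThm}. \qed

\subsection{Example}
As a check on the signs and constants, we evaluate the limit in low degree. We have
\begin{align*}
 8\,\vartheta_4^8\,h^{-3}&=q^{-3/8}\,(1-22q^{1/2}+\cdots),&
 2u&=\tfrac14\,q^{-1/4}\,(1+20q^{1/2}+\cdots),\\
 h^{-2}&=\tfrac14\,q^{-1/4}\,(1-4q^{1/2}+\cdots),&
 T&=q^{1/4}+\cdots.
\end{align*}
For $2a+b\le4$, only $X_{1,1/2}=-q^{3/8}$ and $X_{2,3/2}=-q^{7/8}$ contribute to
the coefficient of $p^aS^b/(a!\,b!)$. Their contributions are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c||c|}
\hline
 (a,b)&(k,\nu)=(1,\frac12)&(k,\nu)=(2,\frac32)&\Phi_{a,b}\\
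\hline
 (0,0)&-1&0&-1\\
 (0,4)&78/16&-81/16&-3/16\\
 (1,2)&-14/16&9/16&-5/16\\
 (2,0)&-18/16&-1/16&-19/16\\
\hline
\end{array}
\]
The last column agrees with the values tabulated in \cite[\S4.6]{MO}.

\begin{thebibliography}{99}

\bibitem{B} R.~E. Borcherds,
\emph{Automorphic forms with singularities on Grassmannians},
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer,
\emph{The geometry of four-manifolds},
Oxford University Press, 1990.

\bibitem{ES} T.~Eguchi and Y.~Sugawara,
\emph{Compact formulas for the completed mock modular forms},
JHEP \textbf{11} (2014), 156; arXiv:1407.7721.

\bibitem{GKMT} N.~Garner, M.~Kool, J.~Manschot and Y.~Tanaka,
\emph{Quantum field theory and four-manifolds: Perspectives from physics and
geometry}, arXiv:2610.30288.

\bibitem{G} L.~G\"ottsche,
\emph{Modular forms and Donaldson invariants for $4$-manifolds with $b_+=1$},
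J. Amer. Math. Soc. \textbf{9} (1996), 827--843; arXiv:alg-geom/9506018.

\bibitem{GNY} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka,
\emph{Instanton counting and Donaldson invariants},
J. Differential Geom. \textbf{80} (2008), 343--390; arXiv:math/0606180.

\bibitem{GMO} M.~Griffin, A.~Malmendier and K.~Ono,
\emph{$\mathrm{SU}(2)$-Donaldson invariants of the complex projective plane},
Forum Math. \textbf{27} (2015); arXiv:1209.2743.

\bibitem{HM} J.~A. Harvey and G.~Moore,
\emph{Algebras, BPS states, and strings},
Nuclear Phys. B \textbf{463} (1996), 315--368.

\bibitem{KM} G.~Korpas and J.~Manschot,
\emph{Donaldson--Witten theory and indefinite theta functions},
JHEP \textbf{11} (2017), 083; arXiv:1707.06235.

\bibitem{KMMN1} G.~Korpas, J.~Manschot, G.~W. Moore and I.~Nidaiev,
\emph{Renormalization and BRST symmetry in Donaldson--Witten theory},
Ann. Henri Poincar\'e \textbf{20} (2019), 3229--3264; arXiv:1901.03540.

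\bibitem{KMMN2} G.~Korpas, J.~Manschot, G.~W. Moore and I.~Nidaiev,
\emph{Mocking the $u$-plane integral},
Res. Math. Sci. \textbf{8} (2021), 43; arXiv:1910.13410.

\bibitem{MO} A.~Malmendier and K.~Ono,
\emph{$\SO$-Donaldson invariants of $\CP$ and mock theta functions},
Geom. Topol. \textbf{16} (2012), 1767--1833; arXiv:0808.1442.

\bibitem{MN} G.~W. Moore and I.~Nidaiev,
\emph{The partition function of Argyres--Douglas theory on a four-manifold},
arXiv:1711.09257.

\bibitem{MW} G.~Moore and E.~Witten,
\emph{Integration over the $u$-plane in Donaldson theory},
Adv. Theor. Math. Phys. \textbf{1} (1997), 298--387; arXiv:hep-th/9709193.

\bibitem{Z} S.~P. Zwegers,
\emph{Mock theta functions},
Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
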